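\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\bg{{\bf g}}
\def\bpi{{\boldsymbol\pi}}
\def\Ham{{\cal H}}
\def\tHam{{\tilde{\cal H}}}
\def\sH{{\mathsf H}}
\def\dz{{\hat\partial_0}}
\def\Lie{{\pounds}}
\def\bR{{\bar R}}
\def\bgrad{{\bar\nabla}}
\def\cP{{\cal P}}
\def\cB{{\cal B}}
\def\cG{{\cal G}}
\def\cO{{\cal O}}
\def\cT{{\cal T}}
\def\tr{\mathop{\rm tr}}

\begin{document}

\title{A Well-Posed Hamiltonian Flow on the ADM Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spatially nonlocal term, quadratic in the momentum constraint, is added
to the Anderson-York Hamiltonian for general relativity. The resulting
Hamilton equations involve only the metric and its momentum and are
strongly hyperbolic. On any closed $n$-manifold they generate a continuous
local flow on $H^{s+1}\times H^s$, $s>n/2$, without loss of derivatives,
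however badly the constraints are violated. Motion on the constraint
hypersurface is unchanged. By contrast, no lapse and shift that are
algebraic in the metric, and that propagate the constraints by a symmetric
hyperbolic system, give strongly hyperbolic Hamilton equations on an open
set of metrics.
\end{abstract}

\maketitle

One extra term in the Hamiltonian of Anderson and York \cite{AY} makes its
time evolution well posed, with no enlargement of the
Arnowitt-Deser-Misner (ADM) phase space. Prescribing the slicing density
$\alpha=Ng^{-1/2}$ \cite{Tei,Ash}, they obtained Hamilton equations that
amount to $R_{ij}=0$ throughout phase space, and a symmetric hyperbolic
system for the constraints. They left open the well-posedness of the
equations of motion themselves, which later proved to be only weakly
hyperbolic \cite{NOR}. The term introduced here is quadratic in the
momentum constraint and nonlocal in space. It gives 1)~Hamilton equations
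for $(\bg,\bpi)$ alone that are strongly hyperbolic at every point of
phase space, 2)~a continuous local flow on the usual Sobolev phase space,
for arbitrary constraint violations, and 3)~the trajectories of \cite{AY}
on the constraint hypersurface, with the same principal part for the
constraint system off it. We also show that 4)~no algebraic choice of
lapse and shift achieves 1) while keeping the constraint system symmetric
hyperbolic.

The setting is $\Sigma\times\mathbb R$, with $\Sigma$ closed and of
dimension $n\ge3$, and with line element
\begin{equation}\label{metric}
ds^2=-N^2dt^2+g_{ij}(dx^i+b^idt)(dx^j+b^jdt).
\end{equation}
Bars mark spatial objects, $g=\det g_{ij}$, and $\dz=\partial_t-\Lie_b$.
The extrinsic curvature is defined by $\dz g_{ij}=-2NK_{ij}$, and
$\pi^{ij}=g^{1/2}(g^{ij}\tr K-K^{ij})$. The constraint densities are
\[
\tHam=\pi^{ij}\pi_{ij}-\frac{\pi^2}{n-1}-g\bR,\qquad
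\Ham_i=-2\bgrad_j\pi^j{}_i .
\]
We prescribe a smooth density $\alpha(x,t)>0$ of weight $-1$ and a smooth
vector field $\beta^i(x,t)$, and put $N=\alpha g^{1/2}$. The Hamiltonian of
\cite{AY} is $\sH_0=\int(\alpha\tHam+\beta^i\Ham_i)$, for which $b=\beta$.
It is convenient to replace $\bpi$ by $p_{ij}=2NK_{ij}$ and to write
$U=(\bg,p)$. This is an invertible algebraic change of variables. Let
$\cP^r=H^{r+1}\times H^r$, with norm $\|\cdot\|_r$. Sobolev norms and the
connection $D$ belong to a fixed smooth Riemannian metric $e_{ij}$.

Earlier work reaches well-posedness by other routes. For data that satisfy
the constraints, Sobolev solutions with given $\alpha$ and $\beta$ come
from a wave equation for $K_{ij}$ \cite{CBR,CBY}. For free evolution one
usually introduces new variables and adds constraints to their equations
\cite{KST,NOR}, without regard to the canonical structure. Strongly and
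symmetric hyperbolic Hamiltonian systems were found by Brown \cite{Brown},
Richter \cite{Ric}, and Hilditch and Richter \cite{HR}. These live on a
larger phase space, in which lapse and shift have momenta of their own.
Elliptic equations for lapse and shift are used in \cite{AM}. Closest in
spirit is the proposal of Brown and Lowe \cite{BL} to alter the equations
off the constraint hypersurface by nonlocal terms. Their terms are not
derived from a Hamiltonian, and they make no claim of well-posedness. We
know of no earlier Hamiltonian on the unextended phase space with
properties 1) and 2).

The form of the new term is dictated by the principal symbol of the old
equations. For any lapse $N=\alpha g^{1/2}$ and any shift $b$, the
$(n+1)$ identities read
\begin{align}
\dz g_{ij}&=-p_{ij},\label{gdot}\\
\dz p_{ij}&=2N^2(\bR_{ij}-R_{ij})-2N\bgrad_i\bgrad_jN\nonumber\\
&\quad-p_{ik}p^k{}_j+(\alpha^{-1}\dz\alpha)\,p_{ij}.\label{pdot}
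\end{align}
Up to terms containing at most first derivatives of $\bg$ and no
derivatives of $p$,
\begin{align}
&2\bR_{ij}-2N^{-1}\bgrad_i\bgrad_jN\simeq g^{ab}\big(D_iD_ag_{bj}
+D_jD_ag_{bi}\nonumber\\
&\hspace{7em}-D_aD_bg_{ij}-2D_iD_jg_{ab}\big),\label{prin}\\
&\Ham_i\simeq\alpha^{-1}g^{ab}(D_ap_{bi}-D_ip_{ab}).\label{mom}
\end{align}
Freeze the coefficients and take a perturbation $(h,p)e^{ik\cdot x}$ of
$U$. As in \cite{NOR}, use a $\bg$-orthonormal frame consisting of
$\nu=k/|k|$ and transverse directions $A,B$. Set
\[
\omega=N|k|,\qquad p_T=\textstyle\sum_Ap_{AA},\qquad q=p_{\nu\nu}-2p_T,
\]
and let a prime denote $\partial_t-ib\cdot k$. With $R_{ij}=0$,
Eq.~(\ref{prin}) gives $p_{\nu\nu}'=\omega^2(h_{\nu\nu}+2\sum_Ah_{AA})$,
and the whole system becomes
\begin{equation}\label{old}
\begin{aligned}
h_{AB}'&=-p_{AB},& p_{AB}'&=\omega^2h_{AB},\\
h_{\nu A}'&=-p_{\nu A},& p_{\nu A}'&=0,\\
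h_{\nu\nu}'&=-q-2p_T,& q'&=\omega^2h_{\nu\nu}.
\end{aligned}
\end{equation}
There are two defects. The second line is a Jordan block. In the third,
$p_T$ drives an oscillator at its own frequency. Each makes $h$ grow like
$tp$, so the $H^{s+1}$ norm of $h$ is not controlled by the $\cP^s$ norm
of the data.

Both offending terms are components of the momentum constraint, since by
(\ref{mom})
\begin{equation}\label{momsym}
\Ham_A=i\alpha^{-1}|k|\,p_{\nu A},\qquad \Ham_\nu=-i\alpha^{-1}|k|\,p_T .
\end{equation}
An additional shift $X$ adds $i(k_iX_j+k_jX_i)$ to $h'_{ij}$. It cancels
both terms exactly when $X_A=-ip_{\nu A}/|k|$ and $X_\nu=-ip_T/|k|$, that
is, when
\begin{equation}\label{want}
X_i=-\alpha|k|^{-2}(\delta_{ij}-2\nu_i\nu_j)\Ham_j .
\end{equation}
This symbol is real and symmetric, so it can come from a quadratic term in
the Hamiltonian. It is indefinite, and we obtain it as a difference of two
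positive operators, each of which is always invertible.

Fix a constant $m>0$. For $\kappa=0,1$ define an operator $A_\kappa$ on
vector fields by
\begin{align}
\int Z^i(A_\kappa Y)_i&=\int\alpha^{-1}\big(g^{ab}g_{ij}D_aY^iD_bZ^j
\nonumber\\
&\quad+\kappa\,D_iY^iD_jZ^j+m^2e_{ij}Y^iZ^j\big).\label{form}
\end{align}
The form is symmetric and coercive on $H^1$, so
$A_\kappa:H^1\to H^{-1}$ is invertible for every metric. Our Hamiltonian
is
\begin{equation}\label{newH}
\sH=\int\Big(\alpha\tHam+\beta^i\Ham_i+\tfrac12X^i\Ham_i\Big),
\end{equation}
where
\begin{equation}\label{X}
X=3Y_0-4Y_1,\qquad (A_\kappa Y_\kappa)_i=\Ham_i .
\end{equation}
The principal symbol of $A_\kappa$ is
$a_\kappa=\alpha^{-1}|k|^2(1+\kappa\,\nu\otimes\nu)$. Hence
$3a_0^{-1}-4a_1^{-1}=-\alpha|k|^{-2}(1-2\nu\otimes\nu)$, as required by
(\ref{want}).

To vary (\ref{newH}), use the symmetry of $A_\kappa$ to write
\[
\delta\!\int\tfrac12Y_\kappa^i\Ham_i=\int Y^i_\kappa\,\delta\Ham_i
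-\tfrac12\int\tau^{kl}(Y_\kappa)\,\delta g_{kl},
\]
where the metric dependence of (\ref{form}) gives
\[
\tau^{kl}(Y)=\alpha^{-1}\big(g^{ab}D_aY^kD_bY^l
-g^{ka}g^{lb}g_{ij}D_aY^iD_bY^j\big).
\]
The Hamilton equations are therefore those of $\sH_0$ with two changes.
The shift becomes
\[
b=\beta+X,
\]
and $\dz\pi^{ij}$ acquires the trace-free term
\begin{equation}\label{S}
S^{ij}=\tfrac32\tau^{ij}(Y_0)-2\tau^{ij}(Y_1).
\end{equation}
The excess of $\dz\pi^{ij}$ over its value for $\sH_0$ is identically
$Ng^{1/2}(R^{ij}-g^{ij}R^k{}_k)$ \cite{AY}. Thus the equations of motion
are (\ref{gdot}) and (\ref{pdot}) with
\begin{equation}\label{eom}
b=\beta+X,\qquad N^2R_{ij}=\alpha S_{ij}.
\end{equation}
[The fixed connection $D$ in (\ref{form}) matters. It ensures that $S$
contains only first derivatives of $Y_\kappa$, which will make $S$ a
lower order term even when the constraints are far from zero.]

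The principal part is now
\begin{equation}\label{new}
\begin{aligned}
h_{AB}'&=-p_{AB},& p_{AB}'&=\omega^2h_{AB},\\
h_{\nu A}'&=0,& p_{\nu A}'&=0,\\
h_{\nu\nu}'&=-q,& q'&=\omega^2h_{\nu\nu}.
\end{aligned}
\end{equation}
Write it as $\partial_t(h,p)=\ell\,(h,p)$. The matrix $\ell$ depends
smoothly on $t$, $x$, $k\ne0$ and the values of $\bg$ and $b$. Equations
(\ref{new}) conserve
\begin{equation}\label{symm}
\omega^2|h|^2+\textstyle\sum_{A,B}|p_{AB}|^2+2\sum_A|p_{\nu A}|^2+|q|^2 .
\end{equation}
This form is positive definite, independent of $b$ and of the choice of
transverse frame, and smooth in $(t,x,\bg,k)$. It is a symmetrizer, so the
system is strongly hyperbolic in the pseudodifferential sense of
\cite{NOR}. The constraints have not been assumed.

Because the equations are nonlocal and nonlinear, existence of the flow
still needs proof. Fix a real $s>n/2$, and let
\[
\cB_M=\{U\in\cP^s:\ \|U\|_s\le M,\ \bg\ge e/M\}.
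\]

{\it Theorem 1. For each $M$ there is $t_*>0$ such that every
$U_0\in\cB_M$ is the initial value of a unique solution
\[
U\in C([-t_*,t_*];\cP^s)\cap C^1([-t_*,t_*];\cP^{s-1})
\]
of the Hamilton equations of $\sH$. The map $U_0\mapsto U$ is continuous
into $C([-t_*,t_*];\cP^s)$, and Lipschitz when both sides carry the norm
$\|\cdot\|_{s-1}$. If $U_0\in\cP^r$ with $r>s$, the solution stays in
$\cP^r$ on the same interval. The constraints obey
\begin{equation}\label{cbound}
\|(\tHam,\Ham_i)(t)\|_{L^2}\le C\,\|(\tHam,\Ham_i)(0)\|_{L^2}.
\end{equation}
If they vanish initially, $U$ is a trajectory of $\sH_0$ and
(\ref{metric}) solves the vacuum Einstein equations.}

The proof uses Bony's paradifferential operators $T_c$ \cite{Bony,Met}.
They are carried over to bundles on $\Sigma$ by a partition of unity
\cite{GP}. Choose $0<\epsilon<\min(1,s-n/2)$, so that
$H^{s+1}\subset C^{1+\epsilon}$. Symbols $c(x,k)$ are $C^{1+\epsilon}$ in
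$x$, and smooth and homogeneous of some degree $d$ in $k\neq0$. Their
norms include finitely many $k$-derivatives on $|k|=1$. We need three
standard facts.

(P1) $T_c$ has order $d$, meaning that it maps $H^{r+d}$ to $H^r$ for all
$r$. Its norm is bounded by the sup norm of $c$.

(P2) $T_cT_{c'}-T_{cc'}$ has order $d+d'-1$, and $T_c^*-T_{c^*}$ has order
$d-1$. Their norms are bounded, bilinearly and linearly, by the
$C^{1+\epsilon}$ norms of the symbols. A classical pseudodifferential
operator with smooth principal symbol $c$ differs from $T_c$ by an operator
of order $d-1$.

(P3) If $r_1+r_2>0$, $r\le r_1$ and $r<r_1+r_2-n/2$, then \cite{ABZ}
\[
\|fu-T_fu\|_{H^r}\le C\|f\|_{H^{r_1}}\|u\|_{H^{r_2}} .
\]

The first task is to show that everything omitted from (\ref{new}) is
of lower order. Say that a quantity $\Phi(U)$ has {\it class} $j$ if, on
each $\cB_M$ and uniformly for bounded $t$,
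\begin{align}
\|\Phi(U)\|_{H^{r+j}}&\le C(1+\|U\|_r),\quad r\ge s,\label{tame}\\
\|\Phi(U)-\Phi(\tilde U)\|_{H^{r+j}}&\le C\|U-\tilde U\|_r,\quad
r=s-1,\,s.\label{lip}
\end{align}
Thus $\bg$ has class 1, $p$ has class 0, and $D$ lowers the class by one.
The following rules hold.

(a) Smooth functions of quantities of class 1 have class 1, and products
of quantities of class 0 have class 0. This follows from the Moser
estimates and $H^s\cdot H^{s-1}\subset H^{s-1}$.

(b) If $f$ has class 1 and $\Phi$ has class $j\in\{-1,0\}$, then
$f\Phi-T_f\Phi$ has class $j+1$. This follows from (P3). Take
$(r_1,r_2)=(r+1,s+j)$ for (\ref{tame}) and for (\ref{lip}) with $r=s$.
Take $(s,s+j)$ and $(s+1,s-1+j)$ for the two terms in (\ref{lip}) with
$r=s-1$.

(c) Let $c$ and $c'$ be smooth functions of $t,x,k$ and of quantities of
class 1. Then $T_c$ takes class $j$ to class $j-d$, and $T_cT_{c'}-T_{cc'}$
takes class $j$ to class $j-d-d'+1$. This follows from (P1) and (P2). In
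(\ref{lip}) with $r=s-1$ the difference of two symbols is controlled only
in the sup norm. But it acts on $\Phi\in H^{s+j}$, which has one
derivative to spare, so (P1) suffices for those terms.

By (a) and (b), $\Ham_i$ has class $-1$. Up to class 0, it is the
paradifferential operator with symbol (\ref{momsym}) applied to $p$. Next,
$A_\kappa Y=-D_a(f^{ab}D_bY)+m^2\alpha^{-1}eY$, with coefficients $f$ of
class 1. Replace $f$ by $T_f$ using (P3), apply $T_{a_\kappa^{-1}}$, and
use (P2). For $1\le r\le s+1$ this shows that $Y\in H^r$ and
$A_\kappa Y\in H^{r-1}$ imply
\[
\|Y\|_{H^{r+1}}\le C\big(\|A_\kappa Y\|_{H^{r-1}}+\|Y\|_{H^r}\big).
\]
For $r>s+1$ the same holds with $C\|f\|_{H^r}\|Y\|_{H^{s+1}}$ added on the
right. Starting from coercivity, iteration and interpolation give
\begin{equation}\label{ell}
\|A_\kappa^{-1}\|_{H^{r-1}\to H^{r+1}}\le C,\qquad 0\le r\le s+1,
\end{equation}
on $\cB_M$, and they give (\ref{tame}) for $Y_\kappa$ with $j=1$. For two
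points $U,\tilde U$ we have
\[
Y_\kappa-\tilde Y_\kappa=A_\kappa^{-1}\big[\Ham_i-\Ham_i(\tilde U)
+D_a\big((f-\tilde f)^{ab}D_b\tilde Y_\kappa\big)\big],
\]
and (\ref{lip}) follows from (\ref{ell}). So $Y_\kappa$, $X$ and $b$ have
class 1, and $S$ has class 0.

Rules (b) and (c) now show that $\Ham_i-T_{a_\kappa}Y_\kappa$ has class 0.
Hence $Y_\kappa-T_{a_\kappa^{-1}}\Ham_i$ has class 2. Up to class 2,
therefore, $X$ is the paradifferential operator with the symbol given by
(\ref{momsym}) and (\ref{want}), applied to $p$. In (\ref{gdot}), apply (b)
to the terms $b\cdot D\bg$ and $\bg\,DX$ of $\Lie_b\bg$. In (\ref{pdot}),
apply it to $b\cdot Dp$ and to the terms (\ref{prin}). All remaining terms
of (\ref{pdot}) have class 0 by (a), including $S$ and those containing
$Db$. After composing symbols by (c), the exact equations take the form
\begin{equation}\label{para}
\partial_tU=T_{\ell(U)}U+\rho(U),
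\end{equation}
where $\ell$ is the matrix of (\ref{new}) and the two components of $\rho$
have classes 1 and 0. In particular, $\rho$ is Lipschitz on $\cB_M$ in both
$\|\cdot\|_s$ and $\|\cdot\|_{s-1}$. By (P1) and (\ref{lip}),
\begin{equation}\label{dl}
\|T_{\ell(U)-\ell(\tilde U)}V\|_{r-1}\le C\|U-\tilde U\|_{s-1}\|V\|_r
\end{equation}
for every $r$.

Consider next the linear equation $\partial_tV=T_{\ell(U)}V$ along a curve
$U(t)\in\cB_M$ with $\|\partial_tU\|_{s-1}\le M'$. Let
$\Lambda=(1-\Delta_e)^{1/2}$, and for $V=(h,p)$ put
$z=(\Lambda^{r+1}h,\Lambda^rp)$. By (P2), $\partial_tz=T_{\ell_1}z$ up to a
bounded operator on $L^2$. Here $\ell_1$ has degree one and is obtained
from $\ell$ by rescaling $h$ by $|k|_e$. The form (\ref{symm}) defines a
positive Hermitian symbol $\sigma$ of degree zero for which $\sigma\ell_1$
is skew-Hermitian. By (P2),
\[
E=\|T_{\sqrt\sigma}z\|_{L^2}^2+\|\Lambda^{-1}z\|_{L^2}^2
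\]
is equivalent to $\|V\|_r^2$, and $T_{\sqrt\sigma}^*T_{\sqrt\sigma}T_{\ell_1}$
is skew-adjoint up to a bounded operator. Since $\partial_t\bg$ is bounded,
(P1) then gives $|dE/dt|\le CE$. The same estimate holds for the adjoint
equation. The usual duality argument \cite[Ch.~7]{Met} provides a strongly
continuous propagator on every $\cP^r$, with
\begin{equation}\label{prop}
\|\Pi_U(t,t')\|_{\cP^r\to\cP^r}\le C_0\,e^{C_1|t-t'|}.
\end{equation}
The constant $C_1$ depends on $r$, $M$ and $M'$. The constant $C_0$ depends
only on $r$ and on the $C^{1+\epsilon}$ norm and lower bound of $\bg(t)$.

To construct the solution, start from $U^{(0)}(t)=U_0$ and solve
\[
\partial_tU^{(j+1)}=T_{\ell(U^{(j)})}U^{(j+1)}+\rho(U^{(j)})
\]
with initial value $U_0$. Let $C_0$ be valid, with $r=s$, for all metrics
in a small $C^{1+\epsilon}$ neighborhood of those in $\cB_M$. Choose
$M_1=2M(1+C_0)$, and let $M'$ bound the right side in $\cP^{s-1}$ when both
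iterates lie in $\cB_{M_1}$. Suppose that $U^{(j)}(t)\in\cB_{M_1}$ and
$\|\partial_tU^{(j)}\|_{s-1}\le M'$. For small $t_*$, interpolation between
$H^s$ and $H^{s+1}$ keeps its metric in that neighborhood. Then
(\ref{prop}) and Duhamel's formula give the same two bounds for
$U^{(j+1)}$, with $t_*$ independent of $j$.

The difference $U^{(j+1)}-U^{(j)}$ solves a linear equation with zero
data. By (\ref{dl}) and (\ref{lip}), its source is bounded in $\cP^{s-1}$
by $C\|U^{(j)}-U^{(j-1)}\|_{s-1}$. After shrinking $t_*$, the iterates
converge in $C(\cP^{s-1})$ to a solution $U$ of (\ref{para}) that is
bounded in $\cP^s$. It satisfies
\begin{equation}\label{duh}
U(t)=\Pi_U(t,0)U_0+\int_0^t\Pi_U(t,t')\rho(U(t'))\,dt',
\end{equation}
so it is continuous in $\cP^s$, and $\partial_tU$ is continuous in
$\cP^{s-1}$. The same difference estimate, applied to two solutions, gives
uniqueness and Lipschitz dependence in $\|\cdot\|_{s-1}$. If
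$U_0\in\cP^r$, then (\ref{duh}), (\ref{tame}) and Gronwall's inequality
bound $\|U\|_r$ as long as $U$ stays in $\cB_{M_1}$. The local solution in
$\cP^r$ therefore extends over the whole interval.

For continuity in the top norm, let $U_j(0)\to U(0)$ in $\cP^s$. We already
know that $U_j\to U$ in $C(\cP^{s-1})$. For $V\in\cP^{s+1}$,
Eqs.~(\ref{dl}) and (\ref{prop}) give
\[
\|(\Pi_{U_j}-\Pi_U)V\|_s\le C\sup_t\|U_j-U\|_{s-1}\,\|V\|_{s+1}.
\]
By density and (\ref{prop}), $\Pi_{U_j}\to\Pi_U$ uniformly on compact
subsets of $\cP^s$. Subtract the two formulas (\ref{duh}) and use
(\ref{lip}) with $r=s$ to find
\[
\|U_j(t)-U(t)\|_s\le o(1)+C\Big|\int_0^t\|U_j-U\|_s\,dt'\Big| .
\]
Gronwall's inequality gives convergence in $C(\cP^s)$.

The constraints remain to be treated. The constraint system of \cite{AY},
which is the contracted Bianchi identity (see also \cite{Fri}), holds for
any shift. Adding the effect of $S$ on $\bpi$, we obtain
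\begin{align}
\dz\tHam&=\alpha^{-1}\partial_i(N^2g^{ij}\Ham_j)+2\pi_{ij}S^{ij},
\label{c1}\\
\dz\Ham_j&=\alpha^{-1}\partial_j(\alpha^2\tHam)-2\bgrad_iS^i{}_j .
\label{c2}
\end{align}
These identities extend from smooth fields to $\cP^s$ by continuity, as
identities in $H^{s-2}$. Without $S$ they form a symmetric hyperbolic
system with Lipschitz principal coefficients and energy
$\int\alpha^3(\tHam^2+gg^{ij}\Ham_i\Ham_j)$. The fields $DY_\kappa$ are
bounded, and $\|Y_\kappa\|_{H^2}\le C\|\Ham_i\|_{L^2}$ by (\ref{ell}).
Hence $\|S\|_{H^1}\le C\|\Ham_i\|_{L^2}$, and the terms in $S$ are of order
zero in the constraints. The $L^2$ energy inequality for symmetric
hyperbolic systems gives (\ref{cbound}). When the constraints vanish, so do
$X$ and $S$, and (\ref{eom}) becomes $R_{ij}=0$ with shift $\beta$.
Together with the constraints, this is the vacuum Einstein system.
Theorem~1 is proved.

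It is natural to ask whether a local Hamiltonian could do as well. The
slicing density of \cite{AY} is one way of letting the multipliers depend
on the metric. The general version is
\begin{equation}\label{alg}
\int\big(Ng^{-1/2}\tHam+b^i\Ham_i\big),
\end{equation}
where $N>0$ and $b^i$ are now arbitrary smooth functions of $x$, $t$ and
the matrix $g_{ij}(x)$. No isotropy or covariance is assumed. Fix $(x,t)$,
and let $g_{ij}$ range over an open set $\cO$.

{\it Theorem 2. Suppose that the constraint evolution system of
(\ref{alg}) is symmetric hyperbolic for every $g_{ij}\in\cO$. Then for all
$g_{ij}$ in an open dense subset of $\cO$, the principal symbol of the
Hamilton equations has a nontrivial Jordan block for some $k\neq0$.}

To see this, regard (\ref{metric}) as embedding $\cO$ as a submanifold
$\cG$, of codimension $n+1$, in the space of Lorentzian forms
$\gamma_{\mu\nu}$. Let $\cT$ be its tangent space, and let $W$ be the space
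of symmetric tensors $w^{\mu\nu}$ that annihilate $\cT$. Eliminating $\bpi$
turns the canonical action into the Einstein-Hilbert action restricted to
$\cG$. The equations of motion therefore say that $G^{\mu\nu}\in W$. Write
$\xi\vee v=\xi\otimes v+v\otimes\xi$. The variations $dt\vee v$ of lapse and
shift are complementary to $\cT$, so an element of $W$ is determined by its
components $w^{\mu0}$. For $G^{\mu\nu}$ these are the constraints. The
Bianchi identity is thus the constraint system, and its symbol is the map
$w\mapsto w^{\mu\nu}\xi_\nu$ on $W$. Call the kernel of this map $W_\xi$,
and put
\[
\bar w_{\mu\nu}=w_{\mu\nu}-\frac{\gamma_{\mu\nu}\tr w}{n-1},\qquad
Q(w)=w^{\mu\nu}\bar w_{\mu\nu}.
\]

We first show that absence of Jordan blocks forces $Q=0$ on $W_\xi$ for
each real $\xi\ne0$. [The separation into gauge and constraint modes
follows \cite{HR2,KR}.] Let $G(\xi)$ be the symbol of the linearized
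Einstein tensor. It is self-adjoint, its values annihilate $\xi$, and
$G(\xi)(\xi\vee v)=0$. The symbol of the equations of motion is the
symmetric form $F(\xi)(h,h')=\langle G(\xi)h,h'\rangle$ on $\cT$. Its
kernel is mapped by $G(\xi)$ onto some subspace $W'\subset W_\xi$.

The covectors $v$ with $\xi\vee v\in\cT$ are those that annihilate the
range of the constraint symbol. They form a space of dimension
$\dim W_\xi$. If $W'\neq W_\xi$, one such $v\neq0$ also satisfies
$w(dt,v)=0$ for all $w\in W'$. Put $h_0=\xi\vee v\in\ker F$.
Differentiating $G(\xi)(\xi\vee v)=0$ in $\xi_0$ gives
\[
\frac{\partial F}{\partial\xi_0}(h_0,h')
=-\langle G(\xi)h',dt\vee v\rangle=0,\qquad h'\in\ker F .
\]
Since $F$ is symmetric, $(\partial F/\partial\xi_0)h_0$ lies in its range.
The frozen equations then have a solution $(th_0+h_1)e^{i\xi\cdot x}$,
which is a Jordan chain.

In the absence of such chains, every $w\in W_\xi$ thus equals $G(\xi)h$
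for some $h\in\cT$. The linearized Ricci tensor is then
$\bar w=\frac12(\xi^2h-\xi\vee\Gamma)$, with
$\Gamma_\mu=h_{\mu\nu}\xi^\nu-\frac12\xi_\mu\tr h$. As $w$ annihilates both
$h$ and $\xi$, we get $Q(w)=0$.

Next we show that $Q$ vanishes on all of $W$. Symmetric hyperbolicity of
the constraint system means that there is an isomorphism $v\mapsto w_v$
from covectors to $W$ such that $w_v(v',\xi)$ is symmetric in $v,v'$, and
positive definite for $\xi=dt$. Then $w_v(v',v'')$ is totally symmetric,
and $w_*=w_{dt}$ is positive definite. Use $w_*$ as an inner product,
scaled so that $dt$ has unit length. Define self-adjoint maps $L_v$ by
$w_*(L_vv',v'')=w_v(v',v'')$. They satisfy $L_{dt}=1$ and $L_v\,dt=v$.

If $L_v\xi=\lambda\xi$ with $\xi\neq0$, then $w_{v-\lambda dt}\in W_\xi$.
So $\lambda$ is a root of $Q(w_{v-\lambda dt})$, a polynomial of degree at
most two. If some $L_v$ has three distinct eigenvalues, the same holds for
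all nearby $v$. Then $Q$ vanishes on an open subset of $W$, and hence on
$W$. Suppose instead that no $L_v$ has three. Then $L_vv=L_v^2dt$ always
lies in the span of $v$ and $dt$. The cubic $w_v(v,v)$, restricted to the
unit sphere of $dt^\perp$, therefore has zero gradient. Being odd, it
vanishes. Polarization gives $L_vv'=w_*(v,v')\,dt$ for $v,v'\perp dt$. For
a unit such $v$, the map $L_v$ has eigenvalues $1$, $-1$ and $0$, a
contradiction.

The set of $g_{ij}\in\cO$ at which $Q|_W=0$ is closed. It remains to show
that it has no interior. Suppose it has, and shrink $\cO$ to that interior.
The form $Q$ is dual to the spacetime version of DeWitt's metric
\cite{DeW},
\[
(h,h)_\gamma=\tr[(\gamma^{-1}h)^2]-\tfrac12[\tr(\gamma^{-1}h)]^2 ,
\]
in the sense that $(\bar w,h)_\gamma=w^{\mu\nu}h_{\mu\nu}$. This metric is
nondegenerate and has $n+1$ negative directions, namely the trace and the
$n$ time-space components. The tensors $\bar w$, $w\in W$, form a totally
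null subspace of dimension $n+1$ that is orthogonal to $\cT$. A vector of
negative square in $\cT$ would extend it to a nonpositive subspace of
dimension $n+2$. Consequently
\begin{equation}\label{pos}
(h,h)_\gamma\ge0\quad\hbox{for all $h$ tangent to $\cG$}.
\end{equation}

The pairs $(\gamma,w)$ with $\gamma\in\cG$ and $w\in W$ form the conormal
bundle of $\cG$, a Lagrangian submanifold on which $Q$ vanishes. The
Hamiltonian vector field of $Q/2$ is therefore tangent to it. Along this
field $d\gamma/d\lambda=\bar w$, and $\gamma^{-1}\bar w$ is constant. Hence
\begin{equation}\label{geo}
\gamma\exp(\lambda\gamma^{-1}\bar w)\in\cG
\end{equation}
for $w$ in a bounded subset of $W$ and small $\lambda$.

Choose a $\gamma$-orthonormal frame in which
$w_*={\rm diag}(\mu_0,\mu_1,\dots,\mu_n)$. All the entries are positive,
and we order them so that $\mu_1\ge\mu_i$ for $i\ge1$. Put $w=w_*+\eta u$
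in (\ref{geo}), with $u\in W$, and let $h$ be the $\eta$-derivative at
$\eta=0$. Let $B=\gamma^{-1}\bar w_*$, which is diagonal, let
$C=\gamma^{-1}\bar u$, and let $\gamma_\lambda=\gamma e^{\lambda B}$. Then
\[
\gamma_\lambda^{-1}h=\int_0^\lambda e^{-\lambda'B}Ce^{\lambda'B}\,d\lambda'.
\]
In the trace of the square, $C^\mu{}_\nu C^\nu{}_\mu$ is multiplied by
$[2\sinh(\lambda\delta/2)/\delta]^2$, where $\delta=B_\mu-B_\nu$. The
terms of order $\lambda^2$ in $(h,h)$ add up to $\lambda^2Q(u)=0$, leaving
\begin{align}
(h,h)_{\gamma_\lambda}=\frac{\lambda^4}{6}\Big[&\sum_{0<i<j}
(\mu_i-\mu_j)^2(u^{ij})^2\nonumber\\
-&\sum_{i>0}(\mu_0+\mu_i)^2(u^{0i})^2\Big]+O(\lambda^6).\label{quart}
\end{align}

Since $\dim W=n+1$, we may choose $u$ independent of $w_*$ with $u^{0i}=0$
for $i\ge2$. Let $u_d$ be its diagonal part. On diagonal tensors $Q$ is
Lorentzian, $w_*$ is null, and $u_d$ is orthogonal to $w_*$. So
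$Q(u_d)\ge0$, with equality only if $u_d$ is a multiple of $w_*$. Now
\[
0=Q(u)=Q(u_d)+2\sum_{0<i<j}(u^{ij})^2-2(u^{01})^2 .
\]
It follows that $u^{01}\ne0$ and $\sum_{0<i<j}(u^{ij})^2\le(u^{01})^2$. As
$|\mu_i-\mu_j|<\mu_0+\mu_1$, the bracket in (\ref{quart}) is negative. This
contradicts (\ref{pos}) and proves Theorem~2.

[The last step cannot be replaced by algebra at a single metric. For $n=3$
and Minkowskian $\gamma$, take $w^{00}=v_0$, $w^{0i}=\mu v_i$ and
$w^{ij}=\mu(v_0\delta^{ij}+|\epsilon^{ijk}|v_k)$, with $\mu=1+2/\sqrt3$.
This $W$ has a symmetric hyperbolic constraint system and $Q|_W=0$.]

Multipliers that contain derivatives do not help either, if they are
isotropic. Linearize about a flat torus with $\alpha=1$ and $\beta=0$. Add
to $\sH_0$ the linearized constraints times any $O(n)$-covariant linear
differential expressions in $(h,\bpi)$ with constant coefficients. The
second line of (\ref{old}) becomes
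\begin{align*}
h_{\nu A}'&=|k|^2c_1h_{\nu A}-(1+|k|^2c_2)\,p_{\nu A},\\
p_{\nu A}'&=-|k|^2c_1p_{\nu A},
\end{align*}
where $c_1$ and $c_2$ are real polynomials in $|k|^2$. If $c_1\ne0$, one
growth rate is unbounded in $k$. If $c_1=0$, the Jordan block survives,
because $1+|k|^2c_2$ is a nonzero polynomial. In both cases a derivative
estimate in $\cP^s$ is impossible. Cancellation requires
$c_2\sim-|k|^{-2}$, which is what (\ref{X}) supplies.

Theorem~1 has a price. Off the constraint hypersurface the flow depends on
$e_{ij}$ and $m$, and the elliptic equations (\ref{X}) carry the effects of
a constraint violation outside the light cone. On the hypersurface both
features disappear. We have not excluded local Hamiltonians that are both
anisotropic and of higher derivative order, nor algebraic ones whose
constraint system has no Friedrichs symmetrizer. Within the two classes
treated above, a local Hamiltonian cannot be strongly hyperbolic, whereas
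the nonlocal Hamiltonian (\ref{newH}) has a well-posed flow on the whole
ADM phase space.

\end{document}
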